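\documentclass[draftcls,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bS}{\bar S}
\newcommand{\Po}{\bar P_{e,o}}
\newcommand{\Pu}{\bar P_{e,u}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{The Price of Universal Decoding for Gaussian Intersymbol Interference Channels}
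\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decoder is proposed for Gaussian intersymbol interference (ISI) channels with unknown taps and unknown noise variance. For block length $n$, memory $k\ge1$ and signal-to-noise ratio at most $S$, its random coding error probability exceeds that of the maximum-likelihood (ML) decoder by a factor of at most $\exp\{O(k\log(n(1+S)/k))\}$. The bound is non-asymptotic, and it holds at all rates and for every rotation-invariant ensemble with a power constraint. The metric is the value of a convex program in $2k+2$ variables. A converse shows that, once $k$ exceeds a constant, this order is optimal for the spherical ensemble at every rate below capacity. In particular, at bounded signal-to-noise ratio, the ML exponent is universally attainable if and only if $k=o(n)$. The analyses of earlier explicit decoders stop at delays of order $\sqrt n$. We also show that the decoder of Huleihel and Merhav, as defined in arXiv:1403.3786, is not universal even for two taps.
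\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} receiver that does not know the impulse response of its channel cannot use the maximum-likelihood (ML) rule. One then looks for a single rule, with a tractable metric, whose error probability is close to that of the ML decoder on every channel in a given family. This should become harder as the impulse response gets longer. This paper determines, for Gaussian intersymbol interference (ISI) channels, how long the response may be and how much is lost by not knowing it.

For discrete memoryless channels, the maximum mutual information decoder of Goppa \cite{Goppa} attains the random coding exponent \cite{CK}. Finite-state channels were treated by Ziv \cite{Ziv} and by Lapidoth and Ziv \cite{LZ}. Merhav \cite{M93} introduced auxiliary backward channels to handle memoryless Gaussian channels with interference. He also conjectured a decoder for the ISI case; we make no claim about that particular rule. Feder and Lapidoth \cite{FL} proved that universal decoders exist for Gaussian ISI channels, by merging the ML decoders of a fine grid of channels. Feder and Merhav \cite{FM} proposed to judge a decoder by the worst ratio between its error probability and that of the ML decoder, which is the criterion used here. General constructions based on pairwise error probabilities appear in \cite{M13,EF14,EF26a}.

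Explicit metrics for ISI channels have been harder to obtain. Lapidoth and Telatar \cite{LT} showed that the generalized likelihood ratio test attains the same rates as the ML decoder, and Farkas \cite{Farkas} studied a related rule for memory of order $\log n$, where $n$ is the block length. Huleihel and Merhav \cite{HM} proposed a frequency domain metric. They stated that it attains the ML exponent, up to a term that vanishes with the width of the energy shell, for absolutely summable taps and memory $k=o(\sqrt n)$. Proposition~\ref{prop:counter} below gives a counterexample to that statement. Recently, Elkayam and Feder \cite{EF26a} obtained universality relative to a family of equalizer-based rules. In \cite{EF26b}, the closest work to ours, they attain the ML exponent for cyclic multi-antenna ISI channels and the spherical ensemble, with a closed-form metric built from $B$ frequency bands. They require $B^2\log n=o(n)$ and a frequency response whose derivative is $o(B)$. An echo of fixed strength must therefore have delay $o(\sqrt{n/\log n})$. We are not aware of an earlier converse for this problem.

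We show that the logarithm of the minimax ratio has order $k\log(n(1+S)/k)$, where $S$ bounds the signal-to-noise ratio. The upper bound needs no smoothness or absolute summability, and it applies to linear as well as cyclic convolution. As in \cite{M93,HM}, our metric is a maximized backward channel. We write this channel in the matched-filter form of Ungerboeck \cite{Ung}. In that form it depends on the autocorrelations of the input, its logarithm is concave in the parameters, and the frequency response does not have to be approximated.

The paper is organized as follows. Section~\ref{sec:model} describes the model and the decoder and states the results. Section~\ref{sec:outline} outlines the proofs. The upper bound is proved in Section~\ref{sec:direct} and the converse in Section~\ref{sec:converse}. The counterexample is in the Appendix.

\section{Model Formulation and Main Results}\label{sec:model}

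Consider the channel
\begin{equation}\label{eq:model}
y_t=\sum_{i=0}^k h_ix_{t-i}+w_t,\qquad t=1,\dots,n,
\end{equation}
where $x_t=0$ for $t\le0$ and the $w_t$ are independent $\cN(0,\sigma^2)$ variables. In matrix form, $y=Hx+w$. The channel density is denoted by $W(y|x)$. Logarithms are natural. For matrices, $\norm{\cdot}$ is the spectral norm and $\norm{\cdot}_F$ is the Frobenius norm.

The codebook consists of $M\ge2$ independent vectors with a common law $\mu$. We assume that $\mu$ is invariant under orthogonal transformations and is concentrated on $0<\norm x^2\le nP$. Thus
\[
x=\sqrt P\,r\,\xi,
\]
where $\xi$ is uniform on the sphere of radius $\sqrt n$ and $r\in(0,1]$ is independent of $\xi$. The spherical ensemble has $r=1$. The ensemble of \cite{HM}, a Gaussian law restricted to $|\norm x^2/n-\sigma_x^2|\le\Delta\sigma_x^2$, has $P=(1+\Delta)\sigma_x^2$ and $r^2\ge(1-\Delta)/(1+\Delta)$. The unknown channel belongs to
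\[
\cH(k,S)=\Big\{(h,\sigma):\ P\sum_{i=0}^kh_i^2\le S\sigma^2\Big\},
\]
and we write $\bS=1+S$. Error probabilities are averaged over the ensemble. That of the ML decoder is denoted by $\Po$.

We now describe the decoder. Put $d=2k+1$ and
\begin{equation}\label{eq:params}
\Gamma=\frac{n\bS}{d},\qquad \Lambda=100\,\Gamma^3,\qquad J=\lceil n^2\bS\rceil .
\end{equation}
Let $\cI=\{k+1,\dots,n-k\}$. Given a parameter vector $\theta=(a_0,\dots,a_k,b_0,\dots,b_k)$, let $T$ be the Toeplitz matrix $(a_{|t-t'|})_{t,t'\in\cI}$, with $a_i=0$ for $i>k$, and let
\[
z_t=\sum_{|i|\le k}a_{|i|}\xi_{t+i}-\sum_{i=0}^kb_iy_{t+i},\qquad t\in\cI .
\]
For positive definite $T$, the backward channel is
\begin{equation}\label{eq:V}
V(\xi|y,\theta)=\det(T/2\pi)^{1/2}\exp\Big\{-\tfrac12z^\top T^{-1}z\Big\}.
\end{equation}
This is a Gaussian density for the coordinates of $\xi$ in $\cI$, given $y$ and the remaining coordinates. We sort the codewords into bins $j(x)=\lceil Jr\rceil$ according to their norm, and let $\mu_j$ be the probability of bin $j$. The decoder chooses the codeword that maximizes
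\begin{equation}\label{eq:metric}
u(x,y)=\frac{F(\xi,y)}{\mu_{j(x)}},\qquad
F(\xi,y)=\sup\big\{V(\xi|y,\theta):\ T\succ0,\ \tr T\le n\Lambda\big\}.
\end{equation}
For the spherical ensemble the denominator equals one. Let $\Pu$ be the error probability of this decoder, with ties counted as errors.

Since $T$ and $z$ are linear in $\theta$, the function $\log V$ is concave in $\theta$. Computing $\log F$ is a determinant maximization problem, to which the interior-point methods of \cite{VBW} apply. Each evaluation of $V$ takes $O(nd^2)$ operations, because $T$ is banded. An additive error of at most one in $\log F$ changes the bound below only by a constant factor.

\begin{theorem}\label{th:direct}
There is an absolute constant $C$ such that the following holds for all $k\ge0$, $n\ge4k+2$, $S>0$, $M\ge2$ and every ensemble as above. On every channel in $\cH(k,S)$,
\[
\Pu\le\Big(\frac{n(1+S)}{2k+1}\Big)^{C(2k+1)}\Po .
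\]
\end{theorem}

The next theorem shows that no decoder, however complex, improves on this order.

\begin{theorem}\label{th:converse}
Fix $r_0\in(0,1]$, $S_0>0$ and $0<R_0<\frac12\log(1+r_0^2S_0)$. There are constants $c>0$ and $k_0$, depending only on these three numbers, with the following property. Suppose that $r\ge r_0$ almost surely, and that
\[
S\ge S_0,\qquad 2\le M\le e^{nR_0},\qquad k_0\le k\le cn .
\]
Then for every decoder, even one that knows $\sigma$, there is a channel in $\cH(k,S)$ on which its error probability $\bar P_e$ satisfies
\[
\bar P_e\ge\Big(\frac{n(1+S)}{k}\Big)^{ck}\Po .
\]
\end{theorem}

For the spherical ensemble we may take $r_0=1$ and $S_0=S$. The theorem then covers every rate below $\frac12\log(1+S)$, the largest rate that any channel in the class supports with white inputs. We have not tried to make the constants $c$ and $C$ agree.

Call a sequence of decoders \emph{universal} if the supremum of $n^{-1}\log(\bar P_e/\Po)$ over $\cH(k_n,S_n)$ tends to zero.

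\begin{corollary}
Fix $r_0,S_0,R_0$ as in Theorem~\ref{th:converse}, and let $r\ge r_0$, $M=\lfloor e^{nR_0}\rfloor$, $S_n\ge S_0$ and $k_0\le k_n\le n$. Universal decoders exist if and only if
\[
k_n\log\frac{n(1+S_n)}{k_n}=o(n).
\]
For fixed $S$, the condition is $k_n=o(n)$.
\end{corollary}

This follows from the two theorems. When $k_n>cn$, apply Theorem~\ref{th:converse} to the subclass with memory $\lfloor cn\rfloor$.

The parameters $a_1,\dots,a_k$ are the main difference between \eqref{eq:V} and the backward channel of \cite{HM}, which has white noise. The conditional types in \cite{HM} fix $\norm x^2$ and the correlations of $x$ with $y$. They do not fix $\norm{Hx}^2$, so two inputs of the same type need not have similar likelihoods. The following statement refers to the arXiv version of \cite{HM}, and it contradicts Theorem~1 there.

\begin{proposition}\label{prop:counter}
Let $h_0=h_1=1$, let the other taps vanish, and let $\sigma^2=\sigma_x^2=1$. Use the ensemble of \cite{HM} with any $\Delta\in(0,1)$, at a rate $R$ satisfying
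\[
\tfrac14\log5<R<\log\tfrac{1+\sqrt5}{2}\qquad(\text{about }0.402<R<0.481).
\]
Then the error probability of the decoder of \cite{HM}, of any order $k=o(n)$, tends to one. The ML exponent is bounded below by a positive number that does not depend on $\Delta$.
\end{proposition}

We prove Theorem~\ref{th:direct} in a more general form. Normalize $P=1$, let $1\le d\le n/2$ be an integer, and keep the definitions \eqref{eq:params}. Suppose that we are given
\begin{itemize}
\item a set $\cI\subseteq\{1,\dots,n\}$ whose complement $\cE$ has at most $d$ elements;
\item a linear space $\cA$ of symmetric $n\times n$ matrices, of dimension at most $d$, that contains the identity;
\item for each output $y$, a space $\cB_y\subseteq\R^{\cI}$ spanned by $d$ measurable vector functions of $y$.
\end{itemize}
Define the decoder by \eqref{eq:V} and \eqref{eq:metric}, where now $\theta=(A,\beta)\in\cA\times\cB_y$, $T=A_{\cI\cI}$ and $z=(A\xi)_\cI-\beta$.

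\begin{theorem}\label{th:general}
Suppose that the channel has a sufficient statistic $\bar y=Gx+w$, with $w\sim\cN(0,I_n)$. Suppose also that, for some matrix $G_0$ and some $\eta\in[0,1]$:
\begin{enumerate}
\item $\norm G_F^2\le nS$, $\norm{G_0}_F^2\le nS$ and $\norm{G-G_0}\le\eta$;
\item the rows of $G_0^\top G_0$ indexed by $\cI$ agree with those of a matrix in $\cA$;
\item $(G_0^\top\bar y)_\cI\in\cB_y$ for every $y$.
\end{enumerate}
Then $\Pu\le\Gamma^{Cd}\exp\{Cn\eta\sqrt{\bS}\}\,\Po$, where $C$ is an absolute constant.
\end{theorem}

To obtain Theorem~\ref{th:direct}, take $\bar y=y/\sigma$, $G=G_0=H/\sigma$ and $\eta=0$, and let $\cA$ be the symmetric Toeplitz matrices with $2k+1$ diagonals. For $t\in\cI$, row $t$ of $H^\top H$ has the entries $\sum_ih_ih_{i+|t-t'|}$, and $(H^\top y)_t=\sum_ih_iy_{t+i}$. So the hypotheses hold. They hold in the same way, with the same decoder, for cyclic convolution.

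\begin{remark}[Unknown $k$ and $S$, and infinite responses]
The proof uses only two facts about $u$. One is a lower bound on $u$. The other is $\kappa_n\E u(X,y)\le\Gamma^{C_1d}$, where $\kappa_n$ is the volume of the ball of radius $\sqrt n$ and $C_1$ is absolute. Take the maximum of $\Gamma^{-(C_1+2)d}u$ over $k\le(n-2)/4$ and $S\in\{1,2,4,\dots,2^n\}$. Since $\sum\Gamma^{-2d}\le1$, this single metric satisfies the bounds for all these pairs $(k,S)$, with a larger $C$. It also attains the ML exponent on every fixed channel with an infinite, absolutely summable response. To see this, let $G_0$ keep the taps up to delay $\lfloor\sqrt n\rfloor$, so that $\eta\to0$.
\end{remark}

\begin{remark}[Several antennas, and interference]
Consider $N_t$ inputs, $N_r$ outputs and an unknown spatial noise covariance, and let $n$ count all real input coordinates. Theorem~\ref{th:general} applies with block Toeplitz matrices and $d=(2k+1)N_t\max(N_t,N_r)$. The dimension of the whitened output is made equal to $n$ by projecting it or by appending pure noise. Hence the ML exponent is attained for $k=o(n)$ in the multi-antenna model of \cite{EF26b} as well, when $S$ is bounded. In the scalar case, an unknown interference from a known space of dimension $q$ is covered with $d=(2k+1)(q+1)$, by adding the shifts of a basis of that space to $\cB_y$.
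\end{remark}

\begin{remark}[A cheaper metric for cyclic channels]
Divide the DFT frequencies, symmetrically about zero, into $d$ bands of sizes $n_l=O(n/d)$. Take $\cE=\emptyset$, and build $\cA$ and $\cB_y$ from real circulant filters that are constant on each band. Then
\[
2\log F=\max\Big\{\sum_l\Big(n_l\log\frac{a_l}{2\pi}-a_l\Sigma_l\Big):\ \sum_ln_la_l\le n\Lambda\Big\},
\]
where $\Sigma_l$ is the residual energy in the regression of $\xi$ on $y$ within band $l$. This is a regularized version of the metric of \cite{EF26b}. Averaging the response over each band gives $\eta=O\big((k/d)\sum_i|h_i|/\sigma\big)$. So for bounded $\sum_i|h_i|/\sigma$, this metric attains the ML exponent whenever $k=o(d)$ and $d=o(n)$.
\end{remark}

\section{Proof Outline}\label{sec:outline}

Both directions use the quantity
\begin{equation}\label{eq:soft}
p(x,y)=\E\min\Big\{1,\frac{W(y|X')}{W(y|x)}\Big\},\qquad X'\sim\mu .
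\end{equation}
This is a pairwise error probability that also gives partial credit to competitors that nearly win. Lemma~\ref{lem:soft} bounds the error probability of any decoder from below in terms of $p$.

For the upper bound, we compare pairwise error probabilities, as in \cite{Ziv,M93,FL,EF14}. A competitor beats $x$ under $u$ with probability at most $\E u(X',y)/u(x,y)$. So we need an upper bound on $\E u(X',y)$ and a lower bound on $p(x,y)u(x,y)$.

The first is a bound on a Shtarkov integral \cite{Sht}, given in Lemma~\ref{lem:kraft}. We replace the supremum over $\theta$ by an average, using the device of Blum and Kalai \cite{BK} of placing a small copy of the parameter set at the maximizer. A Gaussian change of measure, familiar from PAC-Bayesian bounds \cite{Cat}, lets us work with a bound on the trace of $T$ instead of its spectral norm. This is why a bound on the energy of the taps is enough.

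The second is Lemma~\ref{lem:reverse}, which says that a Chernoff bound on the sphere is tight up to a polynomial factor. We pass from the sphere to the ball by the hidden convexity of quadratic problems on a sphere \cite{BT}. The Brunn--Minkowski inequality then supplies the parameters of a suitable backward channel.

For the converse, we draw the channel at random from a family on which the ML decoder performs almost as it does without ISI. The members of the family can be told apart from $(x,y)$ much better than from $y$ alone. A decoder must then, in effect, search over pairs of a codeword and a channel, which acts like an increase in the rate. One family gives the term $k\log(n/k)$, and a second gives $k\log\bS$.

\section{Proof of Theorems \ref{th:direct} and \ref{th:general}}\label{sec:direct}

In this section $P=1$, and $C$ denotes absolute constants that may change from line to line. Note that $\Gamma\ge2\bS\ge2$ and $n\bS=d\Gamma\le\Gamma^{2d}$. Factors of the form $C^d$ or $(n\bS)^C$ can therefore be absorbed into $\Gamma^{Cd}$.

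\begin{lemma}\label{lem:soft}
For any channel with a positive density, every decoder has error probability at least
\[
\tfrac14\,\E\min\{1,(M-1)p(X,Y)\},\qquad (X,Y)\sim\mu\times W .
\]
\end{lemma}

\begin{proof}
Write $W_i=W(y|X_i)$ for the $i$th codeword. The least error probability is $M^{-1}\E\int(\sum_iW_i-\max_iW_i)\,dy$. We have
\[
\sum_i\min\Big\{W_i,\sum_{l\ne i}W_l\Big\}\le2\Big(\sum_iW_i-\max_iW_i\Big).
\]
By symmetry, the error probability is therefore at least $\frac12\E\min\{1,\sum_{l>1}t_l\}$, where $t_l=\min\{1,W_l/W_1\}$ and $Y$ is the output for $X_1$. Given $(X_1,Y)$, the $t_l$ are independent with mean $p$. Since $\min\{1,\sum t_l\}\ge1-\prod(1-t_l)$, the conditional expectation is at least $1-(1-p)^{M-1}\ge\frac12\min\{1,(M-1)p\}$.
\end{proof}

\begin{lemma}\label{lem:kraft}
For every $y$, and for $\xi$ uniform on the sphere, $\kappa_n\E F(\xi,y)\le\Gamma^{Cd}$.
\end{lemma}

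\begin{proof}
Let $m=|\cI|$, and let $N_{T,\beta}$ be the Gaussian density on $\R^m$ with covariance $T^{-1}$ and mean $T^{-1}\beta$. The proof has three steps.

\emph{Step 1: a fixed matrix.} Let $T\succ0$ have trace at most $2n\Lambda$, and let $\cB\subseteq\R^m$ be a subspace of dimension $l\le3d$. We claim that
\begin{equation}\label{eq:fixedT}
\int_{\norm v^2\le4n}\sup_{\beta\in\cB}N_{T,\beta}(v)\,dv\le\Gamma^{Cd}.
\end{equation}
Substitute $v'=T^{1/2}v$ and put $U=T^{-1/2}\cB$. The integrand becomes $(2\pi)^{-m/2}\exp\{-\frac12\mathrm{dist}(v',U)^2\}$. The projection of $v'$ on $U$ lies in an ellipsoid whose squared semi-axes are $4n$ times the eigenvalues of the compression of $T$ to $U$. The product of these eigenvalues is at most $(2n\Lambda/l)^l$, and the unit ball of $\R^l$ has volume at most $(2\pi e/l)^{l/2}$. Integrating over $U^\perp$, we bound the integral by $(8en^2\Lambda/l^2)^{l/2}$, or by one if $l=0$. This expression increases with $l$ for $l\le3d$, which gives \eqref{eq:fixedT}.

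\emph{Step 2: the supremum over matrices.} Let $\cA'=\{A_{\cI\cI}:A\in\cA\}$ and $\cK=\{T\in\cA':T\succ0,\ \tr T\le n\Lambda\}$. The set $\cK$ is convex and bounded, and it has nonempty interior in $\cA'$. Fix a subspace $\cB'$ of dimension at most $2d$. We claim that
\begin{equation}\label{eq:allT}
\int_{\norm v^2\le4n}\sup_{T\in\cK,\ \beta\in\cB'}N_{T,\beta}(v)\,dv\le\Gamma^{Cd}.
\end{equation}
For $T,T_1\succ0$ and $v_0\in\R^m$, we have
\begin{equation}\label{eq:add}
N_{T+T_1,\,\beta+T_1v_0}(v)\ge N_{T,\beta}(v)\exp\{-\tfrac12(v-v_0)^\top T_1(v-v_0)\}.
\end{equation}
Indeed, the two sides are proportional as functions of $v$, the left side integrates to one, and the right side integrates to at most one.

Put $\epsilon=d^2/(n^2\Lambda)$. Let $\mathbf T$ be uniform on $(1+\epsilon)\cK$, and let $v_0\sim\cN(0,\frac ndI)$ be independent of it. Define
\[
\Psi(v)=\E\sup\{N_{\mathbf T,\beta}(v):\ \beta\in\cB'+\cA'v_0\}.
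\]
By Step 1, the integral of $\Psi$ over $\norm v^2\le4n$ is at most $\Gamma^{Cd}$.

Now fix such a $v$, together with $T\in\cK$ and $\beta\in\cB'$. By convexity, $T+\epsilon\cK\subseteq(1+\epsilon)\cK$. So with probability at least $(\epsilon/2)^d$ we have $\mathbf T=T+\epsilon T_1$ for some $T_1\in\cK$. For each such $T_1$, change the law of $v_0$ to $\cN(v,\frac ndI)$ and apply Jensen's inequality. This gives
\[
\E_{v_0}\exp\{-\tfrac\epsilon2(v-v_0)^\top T_1(v-v_0)\}
\ge\exp\Big\{-\frac{d\norm v^2}{2n}-\frac{\epsilon n\tr T_1}{2d}\Big\}\ge e^{-5d/2}.
\]
By \eqref{eq:add}, $\Psi(v)\ge(\epsilon/2)^de^{-5d/2}N_{T,\beta}(v)$. Since $1/\epsilon\le100\Gamma^5$, \eqref{eq:allT} follows.

\emph{Step 3: the sphere.} The formula for $F(v,y)$ makes sense for every $v\in\R^n$. For fixed $v_\cE$, we have $V(v|y,\theta)=N_{T,\beta'}(v_\cI)$, where $\beta'=\beta-A_{\cI\cE}v_\cE$ ranges over a space of dimension at most $2d$. The ball of radius $2\sqrt n$ in $\R^\cE$ has volume at most $(8\pi en/d)^{d/2}$. So \eqref{eq:allT} gives
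\[
\int_{\norm v\le2\sqrt n}F(v,y)\,dv\le\Gamma^{Cd}.
\]
Replacing $(A,\beta)$ by $(A/t^2,\beta/t)$ shows that $F(t\xi,y)\ge t^{-n}F(\xi,y)$ for $t\ge1$. In polar coordinates, the last integral is therefore at least $n\kappa_n\E F(\xi,y)\int_1^2dt/t$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $\norm G_F^2\le nS$, $\norm\xi^2=n$ and $\norm{\bar y-G\xi}^2\le9n\bS$. Suppose that some orthogonal projection $\Pi$ satisfies $\norm{G\Pi}^2\le\Gamma$ and $\norm{\Pi\xi}^2\ge n/(24\bS^2)$. Then there are real numbers $s$ and $\lambda$ such that $A=sG^\top G+\lambda I$ is positive definite, $\tr A\le n\Lambda$, and the density $V^*(v)\propto\exp\{-\frac12v^\top Av+s\bar y^\top Gv\}$ satisfies
\begin{equation}\label{eq:reverse}
\pr\big\{\norm{\bar y-G\xi'}^2\le\norm{\bar y-G\xi}^2+4d\big\}\ge\frac{(n\bS)^{-C}}{\kappa_nV^*(\xi)}.
\end{equation}
Here $\xi'$ is uniform on the sphere.
\end{lemma}

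\begin{proof}
Let $\gamma\le S$ be the smallest eigenvalue of $G^\top G$, and let $\ell(v)=\frac12\norm{\bar y-Gv}^2$. Define the convex functions
\[
f_2(v)=\tfrac12(\norm v^2-n),\qquad f_1(v)=\ell(v)-\ell(\xi)-\gamma f_2(v)-2d,
\]
and put $\Phi(t_1,t_2)=\Vol\{v:f_1(v)\le t_1,\ f_2(v)\le t_2\}$. The event in \eqref{eq:reverse} is $f_1(\xi')\le0$.

\emph{Step 1: from the sphere to the ball.} The function $f_1$ is affine in the direction of an eigenvector belonging to $\gamma$. If a chord of the ball in that direction meets $\{f_1\le0\}$, then $f_1\le0$ at one of its endpoints. Chords have length at most $2\sqrt n$, and orthogonal projection does not increase area. So the part of the sphere where $f_1\le0$ has area at least $\Phi(0,0)/(2\sqrt n)$. The whole sphere has area $\sqrt n\,\kappa_n$, and hence
\begin{equation}\label{eq:ball}
\pr\{f_1(\xi')\le0\}\ge\frac{\Phi(0,0)}{2n\kappa_n}.
\end{equation}

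\emph{Step 2: an interior point.} Let $v_0=\xi-\epsilon\Pi\xi$, where $\epsilon=d/(4n\Gamma)=\bS/(4\Gamma^2)$. Using $\bS\le\Gamma/2$, we get
\[
\epsilon n\ge-f_2(v_0)\ge\tfrac\epsilon2\norm{\Pi\xi}^2\ge\frac{n}{96\Gamma^3}.
\]
Since $\norm{G\Pi\xi}^2\le n\Gamma$, we also get
\[
f_1(v_0)\le3\epsilon n\sqrt{\bS\Gamma}+\tfrac12\epsilon^2n\Gamma+\epsilon nS-2d\le4\epsilon n\Gamma-2d=-d .
\]

\emph{Step 3: the parameters.} Let $\mathcal D$ be the convex set of pairs $(t_1,t_2)$ for which the set that defines $\Phi$ is nonempty. By Step 2, the origin is interior to $\mathcal D$ and $\Phi(0,0)>0$. The function $\Phi^{1/n}$ is nondecreasing in each variable, and it is concave on $\mathcal D$ by the Brunn--Minkowski inequality. Hence there are $s_0,\lambda_0\ge0$ such that
\begin{equation}\label{eq:tangent}
\Phi(t_1,t_2)^{1/n}\le\Phi(0,0)^{1/n}\Big(1+\frac{s_0t_1+\lambda_0t_2}{n}\Big)\quad\text{on }\mathcal D .
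\end{equation}
The right side must be nonnegative at $(f_1(v_0),f_2(v_0))$. This forces $s_0\le n/d$ and $\lambda_0\le96\Gamma^3$. Put
\[
\tau=\frac1{n\bS},\qquad s=s_0+\tau,\qquad\lambda_1=\lambda_0+\tau(1+\gamma),
\]
and let $V^*=Z^{-1}e^{-sf_1-\lambda_1f_2}$, where $Z$ is the normalizing constant. This density has the required form, with $A=s(G^\top G-\gamma I)+\lambda_1I\succ0$. Moreover,
\[
\tr A\le n(sS+\lambda_1)\le n(2\Gamma+96\Gamma^3+1)\le n\Lambda .
\]

\emph{Step 4: the normalizing constant.} By \eqref{eq:tangent}, $\Phi(t_1,t_2)\le\Phi(0,0)e^{s_0t_1+\lambda_0t_2}$. On $\mathcal D$ we have $t_2\ge-n/2$ and $t_1+\gamma t_2\ge-\ell(\xi)-2d\ge-\frac92n\bS-n$. Fubini's theorem now gives
\begin{align*}
Z&=s\lambda_1\iint_{\mathcal D}\Phi(t_1,t_2)e^{-st_1-\lambda_1t_2}\,dt_1dt_2\\
&\le s\lambda_1\Phi(0,0)\iint_{\mathcal D}e^{-\tau(t_1+\gamma t_2)-\tau t_2}\,dt_1dt_2
\le\frac{e^6s\lambda_1}{\tau^2}\,\Phi(0,0)\le(n\bS)^C\Phi(0,0).
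\end{align*}
Finally, $f_1(\xi)<0$ and $f_2(\xi)=0$, so $V^*(\xi)\ge1/Z$. Together with \eqref{eq:ball}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
We first bound $\Po$ from below, in order to discard atypical events. Any two densities satisfy $\int\min\{W,W'\}\ge\frac12(\int\sqrt{WW'})^2$. Let $f$ be the density of $\bar Y$. By Lemma~\ref{lem:soft},
\[
\Po\ge\tfrac14\E p(X,Y)\ge\tfrac18\E e^{-\norm{G(X-X')}^2/4}=\tfrac18(4\pi)^{n/2}\int f^2 .
\]
Since $\E\norm{\bar Y}^2\le n\bS$, Jensen's inequality and the Gaussian bound on entropy give $\int f^2\ge(2\pi e\bS)^{-n/2}$. Therefore
\begin{equation}\label{eq:floor}
\Po\ge\tfrac18(2\bS)^{-n/2}.
\end{equation}

Let $\Pi$ project on the eigenspaces of $G_0^\top G_0$ with eigenvalues at most $\Gamma$. Its rank $l$ is at least $n-d\ge n/2$. Let $\cG$ be the event
\[
\norm w^2\le4n\bS,\qquad\norm{\Pi\xi}^2\ge n/(24\bS^2).
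\]
We use the standard bounds $\pr\{\norm w^2>tn\}\le(te^{1-t})^{n/2}$ for $t>1$, and $\pr\{\norm{\Pi\xi}^2\le tl\}\le(et)^{l/2}$ for $t<1$ \cite[Lemma 2.2]{DG}. They show that each of the two conditions fails with probability at most $(2\bS)^{-n/2}$. By \eqref{eq:floor}, $\pr(\cG^c)\le16\Po$.

Now fix $x=r\xi$ and $y$ in $\cG$. We have $\norm{\bar y-rG_0\xi}\le\norm w+\eta\sqrt n\le3\sqrt{n\bS}$, so Lemma~\ref{lem:reverse} applies to the matrix $rG_0$. Factor the resulting density as $V^*(\xi)=V^*(\xi_\cE)V^*(\xi_\cI|\xi_\cE)$. By hypotheses 2 and 3, the second factor is one of the backward channels in \eqref{eq:metric}, so it is at most $F(\xi,y)$. The first factor is a Gaussian density whose inverse covariance is a Schur complement of $A$, and so has trace at most $n\Lambda$. It is therefore at most $(n\Lambda/d)^{d/2}$. Thus
\begin{equation}\label{eq:VF}
V^*(\xi)\le\Gamma^{Cd}F(\xi,y).
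\end{equation}

Consider a competitor $x'=r'\xi'$ in the same bin as $x$, with $\xi'$ in the event of \eqref{eq:reverse}. Then
\[
\norm{Gx'-rG_0\xi'}\le\eta\sqrt n+\frac{n\sqrt S}{J}\le\eta\sqrt n+\frac1{n\sqrt{\bS}},
\]
and consequently $\norm{\bar y-Gx'}^2\le\norm w^2+4d+C(1+n\eta\sqrt{\bS})$. Since $r'$ and $\xi'$ are independent, \eqref{eq:soft}, \eqref{eq:reverse} and \eqref{eq:VF} give
\begin{equation}\label{eq:plower}
p(x,y)\ge\frac{\Gamma^{-Cd}e^{-Cn\eta\sqrt{\bS}}}{\kappa_n\,u(x,y)} .
\end{equation}
On the other hand, there are at most $J$ bins. So Lemma~\ref{lem:kraft} gives $\kappa_n\E u(X',y)\le J\Gamma^{Cd}$. By Markov's inequality and \eqref{eq:plower}, on $\cG$,
\[
\pr\{u(X',y)\ge u(x,y)\}\le\Gamma^{Cd}e^{Cn\eta\sqrt{\bS}}\,p(x,y).
\]
The union bound and Lemma~\ref{lem:soft} now yield
\[
\Pu\le\pr(\cG^c)+\Gamma^{Cd}e^{Cn\eta\sqrt{\bS}}\,\E\min\{1,(M-1)p(X,Y)\}
\le\big(16+4\Gamma^{Cd}e^{Cn\eta\sqrt{\bS}}\big)\Po .\qedhere
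\]
\end{proof}

\section{Proof of Theorem \ref{th:converse}}\label{sec:converse}

In this section $P=\sigma=1$, and constants may depend on $r_0$, $S_0$ and $R_0$. We assume that $k\ge2$ and that $k/n$ is below a small constant. The letter $L$ denotes a quantity of the form $C(k+\log(n\bS))$, where $C$ may change from line to line.

Let $D$ be the $n\times n$ matrix that delays a sequence by one sample. We use channels of the form
\begin{equation}\label{eq:family}
H=\frac g{\sqrt b}\Big(D^l+\sum_{i=1}^q\delta_iB_i\Big),
\end{equation}
with one of the following two choices:
\begin{align*}
\text{(I)}&\quad g^2=S_0,\quad l=q=\lfloor k/2\rfloor,\quad B_i=D^{q+i}-D^{q-i},\quad\tau^2=(qn)^{-1/2};\\
\text{(II)}&\quad g^2=S,\quad l=0,\quad q=k,\quad B_i=D^i,\quad\tau^2=1/n .
\end{align*}
In case (I), the vector $\delta$ changes the phase of the frequency response to first order, but its magnitude only to second order.

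\begin{lemma}\label{lem:prior}
In each case there are $b\in[1,4]$ and a set $\Omega\subseteq\R^q$, of probability at least $1/(6n)$ under $\cN(0,\tau^2I)$, such that every $\delta\in\Omega$ satisfies $\sum_ih_i^2\le g^2$ and
\begin{equation}\label{eq:det}
\log\det(I+tH^\top H)\ge n\log(1+tg^2)-Ck,\qquad0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
In case (II), take $b=1+2k/n$ and $\Omega=\{\norm\delta^2\le2k/n\}$, which has probability at least $1/2$. The matrix $H$ is triangular, so $\det H^\top H=(g^2/b)^n$. Minkowski's determinant inequality gives $\det(I+tH^\top H)^{1/n}\ge1+tg^2/b\ge(1+tg^2)/b$. This implies \eqref{eq:det}.

In case (I), let $\int$ denote the average over the frequency $\omega$, and put $\varphi(\omega)=2\sum_i\delta_i\sin i\omega$. The frequency response $\hat h$ satisfies $|\hat h|^2=g^2(1+\varphi^2)/b$. Since $\E\int\varphi^4\le3(4q\tau^2)^2=48q/n$, the event $\int\varphi^4\le96q/n$ has probability at least $1/2$. On this event $\int\varphi^2\le\sqrt{96q/n}\le3$. By the pigeonhole principle, for some $b\in[1,4]$ the set
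\[
\Omega=\Big\{\int\varphi^4\le\frac{96q}n,\quad b-\frac1n\le1+\int\varphi^2\le b\Big\}
\]
has probability at least $1/(6n)$. On $\Omega$, the function $\psi=|\hat h|^2-g^2$ satisfies $-g^2/n\le\int\psi\le0$ and $\int\psi^2\le Ck/n$. By Taylor's formula,
\[
\int\log(1+t|\hat h|^2)\ge\log(1+tg^2)+\frac{t\int\psi}{1+tg^2}-\frac12\int\psi^2\ge\log(1+tg^2)-\frac{Ck}n .
\]
Because $I+tH^\top H\succeq I$, its determinant is at least that of its leading block of order $n-k$. That block is the Toeplitz matrix with symbol $1+t|\hat h|^2$. Jensen's inequality, applied to each eigenvalue, shows that its log-determinant is at least $(n-k)\int\log(1+t|\hat h|^2)$. Since $g$ is a constant here, \eqref{eq:det} follows.
\end{proof}

Fix one of the two cases, and let $\pi$ be the law $\cN(0,\tau^2I)$ conditioned on $\Omega$. All the corresponding channels belong to $\cH(k,S)$. We write $W_\delta$ for their densities. Put
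\begin{equation}\label{eq:K}
K=\frac q4\log\Big(1+\frac{r_0^2g^2\tau^2n}{128}\Big).
\end{equation}
We will show that not knowing $\delta$ costs about as much as multiplying $M$ by $e^K$.

We need the parametric form of the random coding exponent of the memoryless Gaussian channel \cite[Ch.~7]{Gal}. For $s>0$ and $\rho\in[0,1]$, let $\beta\in[1,1+\rho]$ be the unique solution of $\rho=(\beta-1)(1+s/\beta)$. Set
\[
\lambda=\frac\beta{1+\rho}\in[\tfrac12,1],\qquad\alpha=\frac1\beta,\qquad\nu^2=\frac1\lambda,
\]
and define
\begin{align*}
\mathsf D&=\tfrac12\big[(1-\alpha)^2s+\nu^2-1-\log\nu^2\big],\qquad
\mathsf I=\tfrac12\log(1+\alpha^2s/\nu^2),\\
\mathsf E&=\tfrac{1+\rho}2(1-\lambda+\log\lambda)+\tfrac\rho2\log(1+s/\beta).
\end{align*}
The equation for $\beta$ gives $\nu^2=1+(\beta-1)s/\beta^2$, $\nu^2+\alpha^2s=1+s/\beta$ and $1-\alpha=\rho/(\beta+s)$. Substituting, we find
\begin{equation}\label{eq:identity}
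\mathsf D+\rho\,\mathsf I=\mathsf E,\qquad(1-\alpha)^2s\le1,\qquad\mathsf I\ge\tfrac12\log\Big(1+\frac s{(1+\rho)^2}\Big).
\end{equation}

Choose $\rho_0\in(0,1)$ such that $\frac12\log(1+r_0^2S_0/(1+\rho_0)^2)>R_0$. For each bin $j$ with $\mu_j>0$, put $r_j=j/J$ and $s=r_j^2g^2$. At $\rho=\rho_0$ we have $n\mathsf I\ge\log M+K$, provided that $k/n$ is small enough. In case (I), this holds because $K/n\to0$ as $k/n\to0$. In case (II), it holds because $K\le k\mathsf I/2$ and $R_0/\mathsf I$ is bounded away from one.

If $n\mathsf I\ge\log(M\mu_j)+K$ at $\rho=1$, put $\rho_j=1$. Otherwise, by continuity, choose $\rho_j\in[\rho_0,1)$ at which equality holds. Denote the resulting values by $\mathsf D_j,\mathsf I_j,\mathsf E_j$. In both situations,
\begin{equation}\label{eq:rhoj}
\min\{1,M\mu_je^{K-n\mathsf I_j}\}=(M\mu_je^{K-n\mathsf I_j})^{\rho_j}.
\end{equation}
Finally, put $\Theta_j=\mu_j(M\mu_j)^{\rho_j}e^{-n\mathsf E_j}$.

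\begin{lemma}\label{lem:upper}
For every $\delta\in\Omega$, $\Po\le e^L\sum_j\Theta_j$.
\end{lemma}

\begin{proof}
Put $\phi_j(y)=\E[W_\delta(y|X)^{1/(1+\rho_j)}\mid j(X)=j]$. Consider the decoder whose metric, for $x$ in bin $j$, is
\[
u_0(x,y)=\frac{W_\delta(y|x)^{1/(1+\rho_j)}}{\mu_j\phi_j(y)}.
\]
We have $\E u_0(X',y)\le J$. Since the ML decoder is at least as good as this one, Markov's inequality and the union bound give
\begin{equation}\label{eq:gal}
\Po\le\E\min\Big\{1,\frac{MJ}{u_0(X,Y)}\Big\}\le J\sum_j\mu_j(M\mu_j)^{\rho_j}\int\phi_j(y)^{1+\rho_j}dy .
\end{equation}

Fix $j$, and write $\rho=\rho_j$. Generate $\xi$ as $\sqrt n\,\zeta/\norm\zeta$, where $\zeta\sim\cN(0,I/\lambda)$. The event $|\norm\zeta-\sqrt n|\le\sqrt n/J$ is independent of $\xi$. By Stirling's formula, its probability is at least $e^{-L}(\lambda e^{1-\lambda})^{n/2}$. On this event, and for $X$ in bin $j$, we have $\norm{H(X-r_j\zeta)}\le2/n$. Hence
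\[
\norm{y-HX}^2\ge(1-1/n)\norm{y-r_jH\zeta}^2-4/n .
\]
It follows that $W_\delta(y|X)\le CW'(y|\zeta)$, where $W'$ is the channel with matrix $r_jH$ and noise variance $n/(n-1)$. A Gaussian integration gives
\[
\int\big(\E W'(y|\zeta)^{1/(1+\rho)}\big)^{1+\rho}dy=\det\Big(I+\frac{(1-1/n)r_j^2}{\beta}H^\top H\Big)^{-\rho/2}.
\]
By \eqref{eq:det}, we obtain
\[
\int\phi_j^{1+\rho}\le e^L(\lambda e^{1-\lambda})^{-n(1+\rho)/2}(1+s/\beta)^{-n\rho/2}=e^{L-n\mathsf E_j}.
\]
Substituting in \eqref{eq:gal} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
For every decoder and every $j$ with $\mu_j>0$, $\int\bar P_e\,d\pi\ge e^{\rho_0K-L}\Theta_j$.
\end{lemma}

\begin{proof}
The left side is the error probability on the channel $\bar W=\int W_\delta\,d\pi$. Let $p$ be defined by \eqref{eq:soft} for this channel. We bound the expectation in Lemma~\ref{lem:soft} by a change of measure.

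Let $Q$ be the law under which $\delta\sim\pi$, $X\sim\mu(\cdot\mid j)$ and $w\sim\cN(0,I)$ are independent, and
\[
Y=\alpha HX+\nu w .
\]
Write $Q_\delta(y|x)$ for the density of $Y$ given $(\delta,x)$, and put $\bar Q=\int Q_\delta\,d\pi$. Let $N$ be the density of $\cN(0,(\nu^2+\alpha^2s)I)$. Let $\mathbf X$ be the $n\times q$ matrix with columns $B_iX$.

\emph{Step 1: a typical event.} Let $U$ be the $q\times q$ matrix with entries $\langle B_i\xi,B_{i'}\xi\rangle/n$. The matrices $B_i$ occupy different diagonals, so $\E U$ is diagonal and $\E U\succeq\frac12I$. On the sphere, $\mathrm{Var}(\xi^\top A\xi)\le2\norm A_F^2$ for every matrix $A$. Also, $\norm{B_i^\top B_{i'}}_F^2\le16n$. Thus $\E\norm{U-\E U}_F^2\le32q^2/n$, and $\norm{U-\E U}_F^2\le q/32$ except with probability $2^{10}q/n$. In that case at least $q/2$ eigenvalues of $U$ are at least $1/4$.

Next, $\E\norm{H\xi}^2\le ng^2$. By Markov's inequality, $\norm{H\xi}^2\le g^2(n+2^{12}q)$ with probability at least $2^{11}q/n$, where we use $2^{12}q\le n$. So with probability at least $1/n$, both of the following hold:
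\begin{enumerate}
\item[(a)] at least $q/2$ eigenvalues of $\mathbf X^\top\mathbf X$ are at least $r_0^2n/4$;
\item[(b)] $\norm{HX}^2\le s(n+2^{12}q)$.
\end{enumerate}
Given $(\delta,X)$ satisfying (b), consider also the condition
\begin{enumerate}
\item[(c)] $|\langle w,HX\rangle|\le1$ and $|\norm w^2-n|\le1$.
\end{enumerate}
It holds if the component of $w$ along $HX$ is at most $(2n\bS)^{-1/2}$ in absolute value and the remaining components have energy in $[n-1,n]$. This has probability at least $1/(Cn\sqrt{\bS})$. Let $\cG$ be the event that (a), (b) and (c) hold. Then $Q(\cG)\ge\epsilon$, where $\epsilon=1/(Cn^2\sqrt{\bS})$.

On $\cG$, expanding the squares and using \eqref{eq:identity} gives
\begin{align}
\log\frac{Q_\delta(Y|X)}{W_\delta(Y|X)}&=\tfrac12\norm{(\alpha-1)HX+\nu w}^2-\tfrac12\norm w^2-n\log\nu\le n\mathsf D_j+Ck,\label{eq:D}\\
\log\frac{Q_\delta(Y|X)}{N(Y)}&=\frac{\norm{\alpha HX+\nu w}^2}{2(\nu^2+\alpha^2s)}-\tfrac12\norm w^2+n\mathsf I_j\le n\mathsf I_j+Ck .\label{eq:I}
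\end{align}
Moreover, $\norm Y^2\le8n\bS$ on $\cG$.

\emph{Step 2: the effect of averaging over $\delta$.} The density of $\pi$ is at most $6n$ times that of $\cN(0,\tau^2I)$. So $\bar Q(\cdot|X)$ is at most $6n$ times the Gaussian density with mean $\alpha gb^{-1/2}D^lX$ and covariance $\nu^2I+\alpha^2g^2\tau^2b^{-1}\mathbf X\mathbf X^\top$. Let $w'$ be the projection of $w$ on the column space of $\mathbf X$. Keeping only the orthogonal complement of that space in the exponent, we get
\[
\frac{\bar Q(Y|X)}{Q_\delta(Y|X)}\le6n\,e^{\norm{w'}^2/2}\det\Big(I+\frac{\alpha^2g^2\tau^2}{b\nu^2}\mathbf X^\top\mathbf X\Big)^{-1/2}.
\]
We have $\alpha\ge1/2$, $b\le4$ and $\nu^2\le2$. So under (a), the last factor is at most $e^{-K}$. Also, $\E e^{\norm{w'}^2/4}\le2^{q/2}$, so $\norm{w'}^2\le2q+4\log(4/\epsilon)$ except with probability $\epsilon/4$. On $\cG$, apart from this exceptional set, \eqref{eq:I} gives
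\begin{equation}\label{eq:gain}
\frac{N(Y)}{\bar Q(Y|X)}\ge e^{K-n\mathsf I_j-L}.
\end{equation}

\emph{Step 3: a lower bound on $p$.} Fix $y$ with $\norm y^2\le8n\bS$. As $x$ ranges over the support of $\mu$, the integer part of $\log\bar W(y|x)$ takes at most $(n\bS)^C$ values. These values partition the support into classes. For $x$ in a given class, $p(x,y)$ is at least $1/e$ times the probability of that class. Hence $\int\mu(dx)/p(x,y)\le e^L$. It follows that
\[
\E_Q\Big[\frac{\mu_jN(Y)}{\bar Q(Y|X)\,p(X,Y)}\,;\ \norm Y^2\le8n\bS\Big]\le e^L .
\]
By Markov's inequality, $p\ge e^{-L}\mu_jN/\bar Q$ on $\cG$, except with probability $\epsilon/4$. Combining this with \eqref{eq:gain}, we obtain an event $\cG'\subseteq\cG$ with $Q(\cG')\ge\epsilon/2$ on which
\[
p(X,Y)\ge\mu_je^{K-n\mathsf I_j-L}.
\]

By \eqref{eq:D}, the probability of $\cG'$ under the true law of $(\delta,X,Y)$ is at least $\mu_je^{-n\mathsf D_j-L}$. Lemma~\ref{lem:soft}, followed by \eqref{eq:rhoj} and \eqref{eq:identity}, now gives
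\[
\int\bar P_e\,d\pi\ge e^{-L}\mu_je^{-n\mathsf D_j}\min\{1,M\mu_je^{K-n\mathsf I_j}\}=e^{\rho_jK-L}\Theta_j .
\]
Since $\rho_j\ge\rho_0$, the lemma follows.
\end{proof}

We can now complete the proof. Apply Lemma~\ref{lem:lower} to the bin with the largest $\Theta_j$, and compare with Lemma~\ref{lem:upper}. There are at most $J\le e^L$ bins, so some channel in the family satisfies
\[
\log(\bar P_e/\Po)\ge\rho_0K-L .
\]
By \eqref{eq:K}, $K\ge\frac q8\log(n/q)-Ck$ in case (I), and $K\ge\frac k4\log\bS-Ck$ in case (II). The better of the two bounds is at least their average. So for some constant $c_1>0$ and some channel in $\cH(k,S)$,
\[
\log(\bar P_e/\Po)\ge c_1k\log\frac{n\bS}k-Ck-C\log(n\bS).
\]
If $k/n$ is small enough, then $Ck$ is at most a quarter of the first term. Also, $\log(n\bS)\le(1+\log k)\log(n\bS/k)$. So the same is true of $C\log(n\bS)$ once $k$ exceeds a constant $k_0$. This proves Theorem~\ref{th:converse}.\hfill$\square$

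\appendices
\section{Proof of Proposition \ref{prop:counter}}

The backward channel of \cite{HM} regresses the DFT of $x$ on the DFT of $y$ multiplied by a trigonometric polynomial of order $k$, with a single noise variance. The metric is the maximum of this backward channel divided by the density of $\mu$. Let $\mathcal L_y$ be the span of the corresponding $k+1$ cyclic shifts of $y$, which include $y$ itself. By Parseval's identity, the decoder maximizes
\[
m(x,y)=-\frac12\log\frac{\mathrm{dist}(x,\mathcal L_y)^2}n+\frac{\norm x^2}{2n}.
\]
Complex regression coefficients do not reduce the distance, because $x$ and $y$ are real.

Suppose first that $X\sim\cN(0,I)$. Given $y$, the vector $X$ is Gaussian with covariance $\Sigma=(I+H^\top H)^{-1}\preceq I$. Hence
\[
\E[\mathrm{dist}(X,\mathcal L_y)^2\mid y]\ge\tr\Sigma-(k+1).
\]
The distance is a $1$-Lipschitz function of $X$, so its conditional variance is at most one by the Gaussian Poincar\'e inequality. The matrix $H^\top H$ differs in one entry from the Toeplitz matrix with symbol $2+2\cos\omega$. By Szeg\H{o}'s theorem \cite{Gray},
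\[
\frac1n\tr\Sigma\to\frac1{2\pi}\int_0^{2\pi}\frac{d\omega}{3+2\cos\omega}=\frac1{\sqrt5}.
\]
Therefore $m(X,Y)\le\frac14\log5+\frac12+o(1)$ in probability. This remains true after conditioning on the shell, whose probability tends to one.

Now let a competitor $x'$ make an angle $\vartheta$ with $y$, and put $v=\norm{x'}^2/n$. Then
\[
m(x',y)\ge-\log\sin\vartheta+\tfrac12(v-\log v)\ge-\log\sin\vartheta+\tfrac12 .
\]
Choose $R'$ with $\frac14\log5<R'<R$. The direction of $x'$ is uniform, so $\sin\vartheta\le e^{-R'}$ with probability $e^{-nR'+o(n)}$. With probability tending to one, some competitor has this property, and the decoder makes an error.

For large $n$, the density of $\mu$ is at most twice the standard Gaussian density. So Gallager's bound \cite{Gal} gives
\[
\Po\le4e^{n\rho R}\det\Big(I+\frac{H^\top H}{1+\rho}\Big)^{-\rho/2},\qquad0\le\rho\le1 .
\]
By Szeg\H{o}'s theorem, the ML exponent is at least
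\[
\rho\Big[\frac1{4\pi}\int_0^{2\pi}\log\Big(1+\frac{2+2\cos\omega}{1+\rho}\Big)d\omega-R\Big].
\]
As $\rho\to0$, the bracket tends to $\log\frac{1+\sqrt5}2-R>0$. The exponent is therefore at least a positive number that does not depend on $\Delta$.\hfill$\square$

\end{document}
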